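\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D_{B,A}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\title{Partial-Matching RMS Distance Under Translation:\\
Superpolynomial and Quasi-Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matchings of a planar set of $m$ points into a planar set of $n\ge m$ points that minimize the sum of squared distances, as the smaller set is translated. The optimal matchings divide the plane of translations into convex regions, and Rote asked whether the number of regions is polynomial. We show that it is not: there can be $m^{\Omega(\log m/\log\log m)}$ regions, already for $n=2m$. We also show that there are never more than $n^2m^{O(\log^2m)}$ regions, where the previous bound was superexponential in $m$. As a consequence, a globally optimal translation can be found in quasi-polynomial time.

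\medskip\noindent
\textbf{Keywords:} shape matching, partial matching, convex subdivision, parametric optimization, valuated matroid
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be sets of $n$ and $m\le n$ points in the plane. We think of $B$ as a pattern to be located in the picture $A$. The pattern may be translated, each of its points must be assigned its own point of $A$, and the quality of the fit is the sum of the squared distances between assigned points. For a fixed translation this is an assignment problem. This paper is about the number of different solutions that appear as the translation varies.

\subsection{The partial-matching RMS distance problem}

A \emph{matching} is an injection $\pi:B\to A$, and its cost at the translation $t\in\R^2$ is
\[
f(\pi,t)=\sum_{b\in B}\|b+t-\pi(b)\|^2 .
\]
The \emph{partial-matching RMS distance under translation} is the minimum of $F(t)=\min_\pi f(\pi,t)$ over all $t$. Each $f(\pi,\cdot)$ is the sum of $m\|t\|^2$ and an affine function, so $F(t)-m\|t\|^2$ is concave and piecewise linear. Its maximal domains of linearity are convex polygons. They are the \emph{regions} of the \emph{partial-matching subdivision} $\DD$. By Euler's formula, the total complexity of $\DD$ is proportional to its number of regions.

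\subsection{Background}

Rote~\cite{Rote} proved that a line meets the interiors of at most $m(n-m)+1$ regions, and raised the question whether the whole subdivision has polynomial size. Ben-Avraham, Henze, Jaume, Keszegh, Raz, Sharir and Tubis~\cite{BA}, using a result on Pareto efficient matchings~\cite{AKM}, proved the upper bound
\[
O\bigl(n^2m^{3.5}(e\ln m+e)^m\bigr),
\]
and constructed sets with $\Omega(m^2(n-m)^2)$ regions. They also showed how to find a local minimum of $F$ in polynomial time, and a global minimum in $O(n^3m^{7.5}(e\ln m+e)^m)$ time. To our knowledge these bounds have not been improved. Agarwal et al.~\cite{Ag} gave approximation algorithms and approximate subdivisions, and restated the question. Recently Bhattacharjee, Campbell and Shome~\cite{BCS} proved a sharp quadratic bound for the companion problem of perfect matchings under rotation; they list the translation problem as open.

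For shortest paths with costs that depend linearly on one parameter, the worst-case number of optimal solutions is $n^{\Theta(\log n)}$~\cite{Car,Gus}, even in planar graphs~\cite{GR}. The lower bound extends to general parametric assignment problems. By Rote's theorem, no such one-parameter construction can be realized by translating a point set.

\subsection{Our results}

We answer Rote's question in the negative, and show that the worst-case complexity of $\DD$ is quasi-polynomial.

We first prove that the complexity of $\DD$ is at most
\[
n^2\,m^{O(\log^2 m)}
\]
(Theorem~\ref{thm:upper}). The main step uses only an exchange property of optimal matchings. It shows that, if $k$ points of $A$ are in play, then the plane can be cut into $k^{O(\log k)}$ cells so that, in a typical cell, half of these points are either always matched or never matched.

We then construct, for all large $m$ and all $n\ge2m$, planar sets for which $\DD$ has
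\[
m^{\Omega(\log m/\log\log m)}
\]
regions (Theorem~\ref{thm:lower}). The construction is carried out for flows in a planar network and is then converted into point sets.

The upper bound yields an algorithm that finds a global minimum of $F$ in $n^3m^{O(\log^2m)}$ time (Theorem~\ref{thm:alg}).

The two bounds do not match. For $n=2m$ they place the logarithm of the worst-case complexity between $\Omega(\log^2m/\log\log m)$ and $O(\log^3m)$, and we do not determine its exact order. Logarithms are to base~$2$ unless stated otherwise.

\section{Properties of \texorpdfstring{$\DD$}{D(B,A)}}

For an $m$-element set $S\subseteq A$, let $w(S)$ be half the minimum of $f(\pi,0)$ over the bijections $\pi:B\to S$. For $p\in\R^A$ write $p(S)=\sum_{a\in S}p(a)$, and put $p_t(a)=\scal ta$. Expanding the squares shows that the sets matched by the optimal matchings at $t$ are exactly the maximizers of $p_t(S)-w(S)$, and that the regions of $\DD$ are the maximal domains of linearity of
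\[
t\mapsto\max_S\bigl(p_t(S)-w(S)\bigr).
\]

The facts in this section are standard in the theory of valuated matroids and gross substitutes~\cite{DW,KC,Mur}, or follow at once from it. We include the short proofs.

\begin{lemma}\label{lem:exchange}
For all $m$-element sets $S,S'$ and every $a\in S\setminus S'$ there is an $a'\in S'\setminus S$ with
\begin{equation}\label{eq:exchange}
w(S-a+a')+w(S'+a-a')\le w(S)+w(S').
\end{equation}
\end{lemma}

\begin{proof}
Take optimal bijections from $B$ onto $S$ and onto $S'$. In their symmetric difference, $a$ is an end of an alternating path, whose other end is some $a'\in S'\setminus S$. Swapping the edges of this path gives bijections onto $S-a+a'$ and $S'+a-a'$ with the same total cost.
\end{proof}

It will be convenient to forget about $B$. An \emph{instance} consists of a finite set $E\subset\R^2$, an integer $0\le m\le|E|$, and a real function $w$ on the $m$-element subsets of $E$ that has the exchange property of Lemma~\ref{lem:exchange}. A set is \emph{exposed} if it is the unique maximizer of $p_t(S)-w(S)$ for some $t\in\R^2$. It is then the unique maximizer for an open set of translations.

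\begin{lemma}\label{lem:regions}
The number of regions of $\DD$ equals the number of exposed sets of the instance $(A,m,w)$.
\end{lemma}

\begin{proof}
A set that is optimal at an interior point of a region is optimal throughout that region, and in the interior of no other. Suppose that two different sets $S,S'$ are optimal throughout a region. By~\eqref{eq:exchange}, so is some $S-a+a'$. Then $\scal t{a-a'}$ is constant on the region, which is impossible since $a\ne a'$. Thus each region has exactly one optimal set, and these are the exposed sets.
\end{proof}

We shall also use vectors $p\in\R^E$ that do not come from translations. Fix $\eta\in\R^E$ with distinct subset sums, and let $S(p)$ be the maximizer of $p(S)-w(S)$ that has the largest value of $\eta(S)$. Adding a constant to $p$ does not change $S(p)$. We write $S(t)$ for $S(p_t)$.

\begin{lemma}\label{lem:mix}
Let $p_0,p_1\in\R^E$, $c\in\R$ and $X^-,X^+\subseteq E$. Suppose that $p_1-p_0\le c$ on $X^-$ and $p_1-p_0\ge c$ on $X^+$. Then the pointwise minimum $p=\min(p_0+c,p_1)$ satisfies
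\[
S(p)\supseteq\bigl(S(p_1)\cap X^-\bigr)\cup\bigl(S(p_0)\cap X^+\bigr).
\]
\end{lemma}

\begin{proof}
We have $p=p_1$ on $X^-$ and $p=p_0+c$ on $X^+$. So it suffices to show that if $p\le q$, $p(a)=q(a)$ and $a\in S(q)$, then $a\in S(p)$. After adding a small positive multiple of $\eta$ to $p$ and $q$, the sets $S=S(q)$ and $S'=S(p)$ are the unique maximizers. Suppose that $a\notin S'$, and take $a'$ as in~\eqref{eq:exchange}. Then
\[
q(a)-q(a')>w(S)-w(S-a+a'),\qquad p(a')-p(a)>w(S')-w(S'+a-a').
\]
Adding these inequalities gives $p(a')>q(a')$, a contradiction.
\end{proof}

\section{An upper bound on the complexity of \texorpdfstring{$\DD$}{D(B,A)}}

Let $\Lambda(k)$ be the maximum number of exposed sets in an instance with at most $k$ points. Our goal is a recurrence for $\Lambda$. Fix an instance $(E,m,w)$ with $|E|=k\ge2$, and put
\[
J=\lceil\log_{4/3}k\rceil,\qquad \eps=\frac1{16J},\qquad H=14^{64J},\qquad
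\Gamma=\frac{36k^8H}{\eps},\qquad L=2\Gamma^J .
\]
Note that $\Gamma=k^{O(1)}$ and $L=k^{O(\log k)}$.

We begin with a lemma on planar point sets. Call a direction $v$ \emph{generic} if the values $\scal va$, $a\in E$, are distinct. Let $X\subseteq E$ have $x\ge2$ points, and let $\Theta$ be the set of integers in $[x/4,3x/4]$, so that $|\Theta|\ge\lfloor x/2\rfloor\ge x/3$. Let $X_{v,i}$ consist of the first $i$ points of $X$ in the direction $v$. For $Y\subseteq X$ define
\[
\Phi_v(Y)=\avg_{i\in\Theta}|Y\cap X_{v,i}|,
\]
where $\avg$ denotes the arithmetic mean. This is a variant of the rank sum used by Rote~\cite{Rote}.

\begin{lemma}\label{lem:classes}
The subsets of $X$ can be divided into at most $H$ classes so that $|\Phi_v(Y)-\Phi_v(Y')|\le\eps x$ for all $Y,Y'$ in the same class and all generic $v$.
\end{lemma}

\begin{proof}
During a full turn of $v$, each pair of points of $X$ changes its order twice. Hence all orders induced by generic directions occur in one sequence of $x(x-1)+1$ linear orders in which consecutive orders differ by an adjacent transposition. The formula for $\Phi$ makes sense for any linear order. An adjacent transposition changes one initial segment by exchanging one element, so it changes $\Phi(Y)$ by at most $1/|\Theta|\le3/x$. Place the successive values of $\Phi(Y)/x$ at equally spaced points of $[0,1]$ and interpolate linearly. This gives a $3$-Lipschitz function $\phi_Y:[0,1]\to[0,1]$.

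We finish with the usual covering argument for Lipschitz functions~\cite{KT}. Let $\kappa=4/\eps=64J$, and classify $Y$ by the integers $\lfloor\kappa\,\phi_Y(i/\kappa)\rfloor$, $i=0,\dots,\kappa$. Consecutive integers in this list differ by at most $3$, so there are at most $(\kappa+1)7^\kappa\le H$ classes. Two functions in one class differ by less than $1/\kappa$ at the points $i/\kappa$, and hence by at most $4/\kappa=\eps$ everywhere.
\end{proof}

For each exposed set choose one translation at which it is the unique maximizer. Call these translations \emph{sites}, let $T$ be the set of sites, and put $N=|T|$. We choose them so that, for every pair $a\ne a'$ in $E$, the values $\scal t{a'-a}$, $t\in T$, are distinct. In the next two lemmas we assume that $N\ge L$.

Let $U\subseteq T$, and let $L'\le|U|$ be a positive integer. For each pair $\{a,a'\}\subseteq E$, draw $L'-1$ lines orthogonal to $a'-a$ that avoid the sites and cut the plane into slabs containing $\lfloor|U|/L'\rfloor$ or $\lceil|U|/L'\rceil$ sites of $U$ each. We call the arrangement of all these lines an \emph{$L'$-grid} of $U$. It has at most $\bigl(\binom k2L'\bigr)^2\le k^4L'^2/4$ cells.

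Fix an $L$-grid of $T$, and put $\nu=\lceil N/L\rceil\le N/\Gamma^J$. For $t\in T$, let $C(t)$ be the set of sites in the cell of $t$. For $U\subseteq T$, let $\widehat U=\bigcup_{t\in U}C(t)$.

\begin{lemma}\label{lem:separate}
Let $U\subseteq T$ with $|U|\ge12k^2\nu$. There are sets $U_0,U_1\subseteq U$, each of size at least $|U|/(36k^8)$, and a generic direction $v$, such that for all $a,a'\in E$ with $\scal v{a'-a}>0$,
\[
\max_{t\in\widehat U_0}\scal t{a'-a}<\min_{t\in\widehat U_1}\scal t{a'-a}.
\]
\end{lemma}

\begin{proof}
Take a $6k^2$-grid of $U$. It has at most $9k^8$ cells, and each slab contains at least $2\nu$ and at most $|U|/(3k^2)$ sites of $U$. Call a cell \emph{heavy} if it contains at least $|U|/(36k^8)$ sites of $U$. The other cells together contain at most $|U|/4$ sites of $U$.

Let $U_0$ be the part of $U$ in some heavy cell. At most $3\binom k2|U|/(3k^2)\le|U|/2$ sites of $U$ lie, for some pair $\{a,a'\}$, in the slab of $U_0$ or in an adjacent one. So there is a heavy cell that is separated from $U_0$ by a full slab for every pair. Let $U_1$ be the part of $U$ in that cell.

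Fix a pair and sort $T$ by $\scal t{a'-a}$. At least $2\nu$ sites lie between $U_0$ and $U_1$ in this order, and each $C(t)$ lies within a block of at most $\nu$ consecutive sites. Hence one of $\widehat U_0,\widehat U_1$ entirely precedes the other. Now take $v=t_1-t_0$ for any $t_0\in U_0$ and $t_1\in U_1$.
\end{proof}

For a site $t$, consider the points that are sometimes chosen, and those that are always chosen, by the sites of its cell:
\[
P(t)=\bigcup_{t'\in C(t)}S(t'),\qquad I(t)=\bigcap_{t'\in C(t)}S(t').
\]
We show that $P(t)$ has, on average, not many more than $m$ points. The idea is to use Lemma~\ref{lem:mix} repeatedly to build a single vector $p$ for which $S(p)$ is almost as large as an average $P(t)$.

\begin{lemma}\label{lem:average}
We have $\avg_{t\in T}|P(t)\setminus I(t)|\le k/4$.
\end{lemma}

\begin{proof}
For nonempty $U\subseteq T$, let $Q(U)$ be the set of all $p\in\R^E$ such that
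\[
p(a')-p(a)\le\max_{t\in\widehat U}\scal t{a'-a}\qquad\text{for all }a,a'\in E .
\]
This set contains $p_t$ for every $t\in\widehat U$, it grows with $U$, and it is closed under adding constants and taking pointwise minima. For $X\subseteq E$ put $r(U,X)=\max_{p\in Q(U)}|S(p)\cap X|$. We claim that, for $0\le j\le J$, if $1\le|X|\le(4/3)^j$ and $|U|\ge\Gamma^j\nu$, then
\begin{equation}\label{eq:claim}
r(U,X)\ge\avg_{t\in U}|P(t)\cap X|-2j\eps|X| .
\end{equation}

We use induction on $j$. Suppose first that $X=\{a\}$, which covers the case $j=0$. If $a\in P(t)$ for some $t\in U$, then $a\in S(t')$ for some $t'\in\widehat U$, and $r(U,X)=1$. Otherwise the average is $0$. In both cases~\eqref{eq:claim} holds.

Now let $x=|X|\ge2$, and let $\alpha$ be the average in~\eqref{eq:claim}. Since $0\le|P(t)\cap X|\le x$, at least $\eps|U|$ sites $t\in U$ satisfy $|P(t)\cap X|\ge\alpha-\eps x$. Among them choose a largest set $U'$ for which all the sets $P(t)\cap X$ belong to one class of Lemma~\ref{lem:classes}. Then $|U'|\ge\eps|U|/H\ge36k^8\Gamma^{j-1}\nu$. Lemma~\ref{lem:separate}, applied to $U'$, gives a direction $v$ and sets $U_0,U_1\subseteq U'$ of size at least $\Gamma^{j-1}\nu$. For all $t_0\in U_0$ and $t_1\in U_1$,
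\begin{multline*}
\avg_{i\in\Theta}\Bigl(|P(t_1)\cap X_{v,i}|+|P(t_0)\cap(X\setminus X_{v,i})|\Bigr)\\
=\Phi_v(P(t_1)\cap X)+|P(t_0)\cap X|-\Phi_v(P(t_0)\cap X)\ \ge\ \alpha-2\eps x .
\end{multline*}
Averaging over $t_0$ and $t_1$, we find an $i\in\Theta$ for which $X^-=X_{v,i}$ and $X^+=X\setminus X_{v,i}$ satisfy
\begin{equation}\label{eq:split}
\avg_{t\in U_1}|P(t)\cap X^-|+\avg_{t\in U_0}|P(t)\cap X^+|\ge\alpha-2\eps x .
\end{equation}

Let $p_1\in Q(U_1)$ attain $r(U_1,X^-)$, and let $p_0\in Q(U_0)$ attain $r(U_0,X^+)$. For $a\in X^-$ and $a'\in X^+$ we have
\[
p_0(a')-p_0(a)\le\max_{t\in\widehat U_0}\scal t{a'-a}<\min_{t\in\widehat U_1}\scal t{a'-a}\le p_1(a')-p_1(a).
\]
So Lemma~\ref{lem:mix} applies with a suitable $c$. Since $\min(p_0+c,p_1)\in Q(U)$, it gives
\[
r(U,X)\ge r(U_1,X^-)+r(U_0,X^+).
\]
Both $X^-$ and $X^+$ are nonempty and have at most $3x/4$ points. The induction hypothesis and~\eqref{eq:split} now give~\eqref{eq:claim}.

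Taking $j=J$, $U=T$ and $X=E$, we obtain $m\ge\avg_{t\in T}|P(t)|-k/8$.

Finally, replace each point $a$ by $-a$, and give the complement of each $m$-element set $S$ the cost $w(S)$. This is again an instance. The same sites and the same grid can be used for it, and its unique maximizer at a site $t$ is the complement of $S(t)$. The bound just proved becomes $k-m\ge\avg_{t\in T}|E\setminus I(t)|-k/8$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lambda}
$\Lambda(k)=k^{O(\log^2k)}$ for $k\ge2$.
\end{proposition}

\begin{proof}
Suppose that $N\ge L$. By Lemma~\ref{lem:average}, at least half of the sites lie in cells of the $L$-grid for which $|P\setminus I|\le k/2$. Fix such a cell. On the subsets of $P\setminus I$ of size $m-|I|$, the function $S\mapsto w(S\cup I)$ has the exchange property, so it defines an instance. The sets $S(t)\setminus I$, for the sites $t$ in the cell, are distinct exposed sets of this instance. So the cell contains at most $\Lambda(\lfloor k/2\rfloor)$ sites, and
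\[
N\le k^4L^2\,\Lambda(\lfloor k/2\rfloor).
\]
This inequality also holds when $N<L$. Hence $\Lambda(k)\le k^{O(\log k)}\Lambda(\lfloor k/2\rfloor)$, and $\Lambda(1)=1$.
\end{proof}

To get the right dependence on $n$ we first localize the problem, as in~\cite{BA}.

\begin{theorem}\label{thm:upper}
For $n\ge m\ge2$, the combinatorial complexity of $\DD$ is at most $n^2m^{O(\log^2m)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regions} it suffices to count exposed sets. An exposed set stays exposed when $A$ is perturbed slightly, so we may assume that $A$ is in general position. The order-$m$ Voronoi diagram of $A$ has $O(mn)$ edges~\cite{Lee}. Translate it by $-b$ for each $b\in B$, and extend all edges to lines. The arrangement of these $O(m^2n)$ lines has $O(m^4n^2)$ cells.

Inside one cell, the set of the $m$ nearest neighbors of $b+t$ in $A$ is fixed for every $b$. An optimal matching sends $b$ to one of these neighbors, because at least one of them is not used by the other points of $B$. So all sets that are optimal in the cell lie in a fixed set of at most $m^2$ points of $A$, and at most $\Lambda(m^2)$ sets are exposed there. Now apply Proposition~\ref{prop:lambda}.
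\end{proof}

\section{A lower bound on the complexity of \texorpdfstring{$\DD$}{D(B,A)}}

We first describe the idea informally. We work with optimal flows in a network whose terminals have prices that depend linearly on $t$. The number of optimal flows can be doubled by pushing a large flow through the network, in the spirit of Zadeh's exponential examples~\cite{Zad}. Done naively, this also doubles the size of the network. We arrange instead that almost all of the network is untouched for $s$ consecutive doublings, and that the part whose capacity does grow exponentially is shared by all terminals. Such a phase multiplies the number of flows by $2^s$ and the number of terminals by only $O(s)$. The phase is designed so that it can be repeated in a planar graph.

\subsection{Monotone systems}

A \emph{network} is a loopless planar multigraph in which some vertices of degree one are designated as \emph{terminals}. Each terminal $z$ has a \emph{position} $a_z\in\R^2$. For now, positions are unrelated to the drawing of the graph. A \emph{flow} assigns an integer to each directed edge, changes sign when the edge is reversed, and is conserved at every non-terminal vertex. For a function $\psi$ on the vertices and an edge $e$ directed from $u$ to $u'$, put $\nabla\psi(e)=\psi(u')-\psi(u)$.

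A \emph{monotone system} consists of a network, a finite nonempty set $T\subset\R^2$ of translations, and, for each $t\in T$, a flow $g_t$ and a real \emph{potential} $\psi_t$ on the vertices, such that
\begin{enumerate}[(M1)]
\item $\psi_t(z)=\scal t{a_z}$ for every terminal $z$;
\item $g_t(e)<g_{t'}(e)$ implies $\nabla\psi_t(e)<\nabla\psi_{t'}(e)$, for all edges $e$ and all $t,t'\in T$;
\item the flows $g_t$, $t\in T$, are pairwise distinct.
\end{enumerate}
The \emph{range} of an edge is $\rho(e)=\max_tg_t(e)-\min_tg_t(e)$. The \emph{size} of the system is the number of vertices and edges plus the sum of all ranges.

The following operations turn a monotone system into a monotone system with the same set $T$.
\begin{itemize}
\item \emph{Subdividing an edge.} The new vertex gets the average of the potentials of the two ends.
\item \emph{Adding vertices, and edges with zero flow,} provided that the result is a network. The potentials of new terminals are given by (M1), and those of other new vertices are arbitrary.
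\item \emph{Moving the positions of terminals slightly,} and updating their potentials by (M1). This is possible because (M2) consists of finitely many strict inequalities.
\item \emph{Splitting a terminal} whose edge $e$ has range $\rho\ge2$ into $\rho$ terminals with the same position and the same neighbor. Let $c=\min_tg_t(e)$. The $i$th new edge carries $1$ if $g_t(e)\ge c+i$ and $0$ otherwise, and the first new edge carries $c$ in addition. All new edges have range~$1$.
\end{itemize}
The next operation doubles $T$.

\begin{lemma}\label{lem:double}
Consider a monotone system, a nonzero vector $v\in\R^2$, a flow $\gamma$, and a real function $\ell$ on the vertices with $\ell(z)=\scal v{a_z}$ for every terminal $z$. Suppose that every edge $e$ is of one of the following types:
\begin{enumerate}[(i)]
\item $\gamma(e)=0$ and $\nabla\ell(e)=0$;
\item $\gamma(e)=0$ and $\rho(e)=0$;
\item for a suitable direction of $e$, $\gamma(e)\ge\rho(e)$ and $\nabla\ell(e)>0$.
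\end{enumerate}
Suppose also that $\gamma(e)>\rho(e)$ for some $e$. Then, for sufficiently large $R$, adding the translations $t+Rv$, $t\in T$, with the flows $g_t+\gamma$ and the potentials $\psi_t+R\ell$, gives a monotone system with $2|T|$ translations. The range of each edge $e$ grows by $|\gamma(e)|$.
\end{lemma}

\begin{proof}
Property (M1) is clear, and (M2) needs to be checked only for one old and one new translation. On an edge of type (i), the new flows and potential differences repeat the old ones. On an edge of type (ii), the flow is constant. On an edge of type (iii), every new flow value is at least every old one, and for large $R$ every new potential difference exceeds every old one. The edge with $\gamma(e)>\rho(e)$ distinguishes the new flows from the old ones, which gives (M3).
\end{proof}

We call $\ell(u)$ the \emph{level} of the vertex $u$.

\subsection{A small system with many translations}

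A \emph{rung} consists of a non-terminal vertex $h$ of degree three, called its \emph{hub}, and the three edges at $h$. These lead to two non-terminals $u^+,u^-$ and to a terminal $z$, and each has range at most~$1$.

Fix a crossing-free drawing of the network. A \emph{corridor} is a closed topological disk that can be identified with a rectangle so that:
\begin{itemize}
\item the part of the drawing in the rectangle is a union of one or more disjoint rungs;
\item in each rung, the path $u^+hu^-$ is a vertical segment from the top side to the bottom side, and the terminal lies just to its right;
\item the $x$-coordinates of the \emph{positions} of the terminals increase strictly from left to right.
\end{itemize}
A monotone system is \emph{$(c,K)$-layered} if, in some drawing, all its terminals lie in $c$ pairwise disjoint corridors with at most $K$ rungs each.

\begin{figure}[t]
\centering
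\begin{tikzpicture}[xscale=1.05,yscale=0.72,
 vtx/.style={circle,fill,inner sep=1.4pt},
 trm/.style={rectangle,draw,fill=white,inner sep=2.2pt}]
\fill[gray!18] (-0.8,1.5) rectangle (9.8,2.5);
\fill[gray!18] (-0.8,-2.5) rectangle (9.8,-1.5);
\draw[dotted] (-1,-3) rectangle (10,3);
\foreach \j in {1,2}{
 \foreach \sg in {1,-1}{
  \draw[very thick] (4*\j-3.5,3*\sg) node[vtx]{} -- (4*\j-3,\sg)
     -- (4*\j-1,\sg) -- (4*\j,0);
  \foreach \i in {1,2,3}{
   \draw (4*\j-4,0) -- (4*\j-\i,\sg) node[vtx]{} -- (4*\j-\i,2*\sg) node[trm]{};
  }}}
\foreach \j in {0,1,2}{\draw (4*\j,0) node[vtx]{} -- (4*\j,2) node[trm]{};}
\draw (8,0) -- (9,2) node[trm]{};
\node[left] at (0,0) {$h_0$};
\node[below] at (4,-0.1) {$h_1$};
\node[right] at (8,0) {$h_2$};
\node[left] at (-0.05,2) {$z_L$};
\node[right] at (9.05,2) {$z_R$};
\node[above] at (0.5,3) {$u_1^+$};
\node[above] at (4.5,3) {$u_2^+$};
\node[below] at (0.5,-3) {$u_1^-$};
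\node[below] at (4.5,-3) {$u_2^-$};
\node[right] at (3,1.1) {$q^+_{1,1}$};
\node[right] at (3.03,2) {$z^+_{1,1}$};
\node[right] at (8.03,2) {$z_2$};
\end{tikzpicture}
\caption{The graph built in a corridor with two rungs, for $s=3$. Squares are terminals, and the subdivided paths $u_j^+h_ju_j^-$ are thick. The shaded strips become the new corridors.}
\label{fig:phase}
\end{figure}

\begin{lemma}\label{lem:phase}
Let $s\ge1$ and $K\ge2^s$. A $(c,K)$-layered system with $N$ translations can be turned into a $(2c,14sK)$-layered system with $2^sN$ translations, while its size grows by $O(cs^22^sK)$.
\end{lemma}

\begin{proof}
We enlarge the graph, apply Lemma~\ref{lem:double} $s$ times, and then find the new corridors. Each step is performed in all corridors at once. We describe it for one corridor, whose rungs are $(h_j,u_j^+,u_j^-,z_j)$, $j=1,\dots,k$, from left to right.

\paragraph{The graph.}
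For each $j$ and each sign, subdivide the edge $h_ju_j^\pm$ into a path
\[
h_j=q_{j,0}^\pm,\ q_{j,1}^\pm,\ \dots,\ q_{j,s}^\pm,\ u_j^\pm .
\]
Attach a new terminal $z_{j,i}^\pm$ to $q_{j,i}^\pm$ for $1\le i\le s$, and put $z_{j,0}^\pm=z_j$. Add a new vertex $h_0$ and the \emph{fan edges} $h_{j-1}q_{j,i}^\pm$, for $1\le j\le k$ and $1\le i\le s$. Attach new terminals $z_L$ to $h_0$ and $z_R$ to $h_k$ by two \emph{end edges}. All added edges have zero flow.

This graph can be drawn inside the corridor without crossings; see Figure~\ref{fig:phase}. Let the top and bottom sides have heights $3$ and $-3$, and put $\xi_j=j(s+1)$. Draw
\[
h_j\text{ at }(\xi_j,0),\qquad
q^\pm_{j,i}\text{ at }(\xi_j-i,\pm1)\ \ (i\ge1),\qquad
u_j^\pm\text{ at }(\xi_j-s-\tfrac12,\pm3).
\]
For $i\ge1$, draw $z^\pm_{j,i}$ at $(\xi_j-i,\pm2)$. Draw $z_L$, $z_j$ and $z_R$ at $(0,2)$, $(\xi_j,2)$ and $(\xi_k+1,2)$. All edges are straight.

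\paragraph{The positions.}
The terminals $z_j$ keep their positions. Choose the $x$-coordinates of the positions of the new terminals so that they increase strictly along the sequence
\begin{equation}\label{eq:order}
z_L,\ \ z^+_{1,s},\dots,z^+_{1,1},z_1,\ \ \dots,\ \ z^+_{k,s},\dots,z^+_{k,1},z_k,\ \ z_R .
\end{equation}
Give $z_L$ and $z_R$ the $y$-coordinate $0$. For $i\ge1$, give $z^+_{j,i}$ the $y$-coordinate $-M^{2i}$, and give $z^-_{j,i}$ the same position as $z^+_{j,i}$. Here $M$ is a sufficiently large number, common to all corridors and chosen after all the $x$-coordinates.

\paragraph{The doublings.}
For $r=1,\dots,s$, in this order, we apply Lemma~\ref{lem:double} with $v=(1,M^{1-2r})$. This determines the levels of the terminals. The level of $z^\pm_{j,r}$ is $-M+O(1)$. The levels of $z_L$, $z_R$ and $z^\pm_{j,i}$, $0\le i<r$, differ from the $x$-coordinates of their positions by $O(1/M)$. Define
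\begin{align*}
\ell(q^\pm_{j,i})&=\ell(z^\pm_{j,i})\qquad(0\le i\le r-2),\\
\ell(q^\pm_{j,r-1})&=\ell(z^\pm_{j,r-1})-1/M,\\
\ell(h_0)&=\ell(z_L)+1/M .
\end{align*}
Every other non-terminal vertex of the whole network gets the level $-M/2$. Let $\gamma$ be the sum of the following path flows, over all $1\le j\le k$ and both signs:
\begin{enumerate}[(a)]
\item one unit along $z^\pm_{j,r}\to q^\pm_{j,r}\to q^\pm_{j,r-1}\to z^\pm_{j,r-1}$;
\item $2^r$ units along $h_{j-1}\to q^\pm_{j,i}\to q^\pm_{j,i-1}\to\dots\to q^\pm_{j,0}=h_j$, for each $1\le i\le r-1$;
\end{enumerate}
together with $2(r-1)2^r$ units on each of the end edges $z_L\to h_0$ and $h_k\to z_R$. The paths in (b) carry $2(r-1)2^r$ units from $h_{j-1}$ to $h_j$, so $\gamma$ is a flow. By~\eqref{eq:order} and the choice of $M$, the levels increase strictly along all these paths and along both end edges.

We check the hypothesis of Lemma~\ref{lem:double}. The range of an edge before step $r$ is its initial range plus the amounts sent through it in the earlier steps.
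\begin{itemize}
\item The edges outside the corridors, the edges $u_j^\pm q^\pm_{j,s}$, and the edges $q^\pm_{j,i}q^\pm_{j,i-1}$ with $i>r$ have both ends at level $-M/2$. They are of type (i).
\item The edge $q^\pm_{j,r}q^\pm_{j,r-1}$ has range at most $1$ and carries $\gamma=1$. It is of type (iii).
\item For $1\le i<r$, the edge $q^\pm_{j,i}q^\pm_{j,i-1}$ carries $\gamma=(r-i)2^r$. It had range at most $1$ initially and received one unit in step $i$, so its range is at most
\[
2+\sum_{r'=i+1}^{r-1}(r'-i)2^{r'}\le2+(r-i)(2^r-2)\le(r-i)2^r .
\]
It is of type (iii).
\item The fan edge to $q^\pm_{j,i}$ is of type (ii) if $i\ge r$. If $i<r$, it carries $\gamma=2^r$ and has range at most $\sum_{r'=1}^{r-1}2^{r'}<2^r$, so it is of type (iii).
\item The edge $q^\pm_{j,i}z^\pm_{j,i}$ is of type (ii) if $i>r$, and of type (i) if $i\le r-2$. If $i=r-1$, it has range at most $1$ and carries $\gamma\ge1$. If $i=r$, it has range $0$ and carries $\gamma=1$. In the last two cases it is of type (iii), and in the last case $\gamma>\rho$.
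\item An end edge has range $\sum_{r'=1}^{r-1}2(r'-1)2^{r'}\le2(r-1)2^r$, so it is of type (iii).
\end{itemize}

After the $s$ steps there are $2^sN$ translations. The edges outside the corridors and the edges $u_j^\pm q^\pm_{j,s}$ have kept their ranges. The edge at $z_j$ has range at most $3$, the edge at $z^\pm_{j,i}$ has range at most $2$ for $i\ge1$, and every edge in a corridor has range at most $4s2^s$.

\paragraph{The new corridors.}
Split all terminals so that their edges have range at most $1$, drawing the copies side by side. Consider the two strips of the corridor at heights between $\frac32$ and $\frac52$, and between $-\frac52$ and $-\frac32$. They contain all terminals of the corridor. The drawing meets each strip only in the $k$ edges $u_j^\pm q^\pm_{j,s}$ of the corresponding sign, which cross it, and in terminal edges, which end in it. All these edges have range at most $1$. In each strip their number is at most
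\[
k+2sk+3k+8s2^s\le14sK .
\]
By~\eqref{eq:order}, after moving the positions of the copies slightly, the $x$-coordinates of the positions increase strictly from left to right in each strip.

We turn each of these edges into a rung. Subdivide it where it meets the boundary of the strip, and once more inside the strip to create a hub. If the edge crosses the strip, attach a new terminal to the right of the hub, with a position whose $x$-coordinate fits into the order. If the edge ends at a terminal, bend its last piece to the right, and join the hub to a new non-terminal vertex on the opposite side of the strip. The added edges have zero flow. Both strips are now corridors.

In total, each old corridor has received $O(sK)$ vertices and edges, and all ranges in it are at most $4s2^s$. This gives the bound on the size.
\end{proof}

\begin{proposition}\label{prop:system}
For every sufficiently large $s$ there is a monotone system of size $2^{O(s)}$ with $2^{\Omega(s^2/\log s)}$ translations.
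\end{proposition}

\begin{proof}
A single rung, with one translation and the zero flow, is $(1,2^s)$-layered. After $p$ applications of Lemma~\ref{lem:phase} we have a $(2^p,(14s)^p2^s)$-layered system with $2^{sp}$ translations and size $O(s^24^s(28s)^p)$. Take $p=\lfloor s/\log(28s)\rfloor$.
\end{proof}

\subsection{From monotone systems to point sets}

We now make the drawing agree with the positions. We use the theorem of Pach and Wenger~\cite{PW}: a simple planar graph with $\sigma$ vertices has a crossing-free drawing in which the vertices lie at arbitrarily prescribed distinct points and every edge is a polygonal path with $O(\sigma)$ bends.

A \emph{grid graph} has the vertex set $X\times Y$, for finite sets $X,Y\subset\R$, and joins consecutive points in each row and each column. The spacing need not be uniform.

\begin{lemma}\label{lem:grid}
A monotone system of size $\sigma$ can be turned into a monotone system of size $\sigma^{O(1)}$, with the same translations, whose graph is a subgraph of a grid graph and in which every terminal is located at its position.
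\end{lemma}

\begin{proof}
Subdivide the edges to make the graph simple, and perturb the positions so that their $x$-coordinates are distinct. Take a Pach--Wenger drawing with each terminal at its position. We may assume that all vertices and bends have distinct $x$-coordinates. Draw a vertical line through each of them, and subdivide the edges wherever they meet these lines. Now every edge is a segment that crosses one slab between consecutive lines.

Replace every non-terminal vertex $u$ by a very short vertical path $P_u$ on its line. Attach the edges at $u$ to distinct vertices of $P_u$, respecting their vertical order in each of the two adjacent slabs. Each flow $g_t$ extends uniquely to $P_u$ by conservation, and the range of an edge of $P_u$ is at most the sum of the ranges at $u$. Give the vertices of $P_u$ the potentials $\psi_t(u)+\delta\psi'_t$, where $\psi'_t$ is a function on $P_u$ with $\nabla\psi'_t=g_t$. For small $\delta>0$, property (M2) holds on $P_u$ and is preserved on all other edges.

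In each slab, the edges now join distinct points on the left line to distinct points on the right line, in the same vertical order. We redraw each of them as a horizontal--vertical--horizontal path, as follows. Sweeping the slab from left to right, first raise the ascending edges to their final heights, one at a time from the top down. Then lower the descending edges, one at a time from the bottom up. When an edge is raised, the edge above it is at or above its own final height. When an edge is lowered, the edge below it is at its final height. So no two paths meet.

Finally, form the grid of all horizontal and vertical lines through the vertices and corners of the drawing, and subdivide the edges at all grid points. Each step increases the size only polynomially.
\end{proof}

The last step uses the duality between least-squares assignments and power diagrams~\cite{AHA}.

\begin{lemma}\label{lem:realize}
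Given a monotone system as produced by Lemma~\ref{lem:grid}, let $m_0=\sum_e\rho(e)$, and suppose that $m_0\ge1$. There are planar point sets $A,B$ with $|B|=m_0\le|A|\le2m_0$ for which $\DD$ has at least $|T|$ regions.
\end{lemma}

\begin{proof}
Identify the vertices with their locations, and fix a direction for every edge. We first allow points to coincide.

For each edge $e$, directed from $u$ to $u'$, and each $i=1,\dots,\rho(e)$, the set $B$ will contain a point $b_{e,i}$. Put $c_e=\min_tg_t(e)$. The \emph{home} of $b_{e,i}$ at $t\in T$ is $u'$ if $g_t(e)\ge c_e+i$, and $u$ otherwise. By (M2) there is a number $\theta_{e,i}$ such that $\nabla\psi_t(e)>\theta_{e,i}$ in the first case and $\nabla\psi_t(e)<\theta_{e,i}$ in the second. By (M3), different translations give different assignments of homes.

By flow conservation, the number of points whose home is a given non-terminal $u$ does not depend on $t$. Place that many points of $A$ at $u$. At a terminal with edge $e$, place $\rho(e)$ points of $A$. For every $t\in T$ there is then a matching that sends each point of $B$ to its home, and every such matching uses all points of $A$ at non-terminals. In particular $|A|\ge m_0$. Also $|A|\le2m_0$, since each vertex receives at most the sum of the ranges of its edges.

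Choose $C$ larger than $\psi_t(u)-\scal tu$ for all vertices $u$ and all $t\in T$. Let $\chi(u)=C$ for non-terminals and $\chi(u)=0$ for terminals. For a small $\lambda>0$ define
\begin{align*}
b_{e,i}&=\frac{u+u'}2-\lambda\bigl(\theta_{e,i}+\chi(u)-\chi(u')\bigr)\frac{u'-u}{\|u'-u\|^2},\\
y_t(u)&=2\lambda\bigl(\scal tu-\psi_t(u)+\chi(u)\bigr),\\
d_t(b,u)&=\|b+\lambda t-u\|^2+y_t(u).
\end{align*}
Then $y_t$ is positive at non-terminals, and it vanishes at terminals by (M1). The identity $\|x-u\|^2-\|x-u'\|^2=2\scal{x-\frac{u+u'}2}{u'-u}$ gives
\[
d_t(b_{e,i},u)-d_t(b_{e,i},u')=2\lambda\bigl(\nabla\psi_t(e)-\theta_{e,i}\bigr).
\]
The midpoint of a grid edge is strictly closer to the two ends of the edge than to any other grid point. Hence, if $\lambda$ is small enough, then for every $t\in T$ and $b\in B$ the home of $b$ is the unique vertex minimizing $d_t(b,\cdot)$. For every matching $\pi$,
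\[
f(\pi,\lambda t)=\sum_{b\in B}d_t(b,\pi(b))-\sum_{b\in B}y_t(\pi(b))
\ \ge\ \sum_{b\in B}\min_ud_t(b,u)-\sum_{a\in A}y_t(a),
\]
and equality holds exactly when $\pi$ sends every point to its home. So these matchings are strictly cheaper at $\lambda t$ than all others.

This strict inequality survives when we perturb the points of $A$ and $B$ to make them distinct, each point of $A$ keeping the label of its vertex. It also holds on a neighborhood of $\lambda t$. Thus no matching is optimal in two of these $|T|$ neighborhoods, and each of them meets a different region.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $m$ and all $n\ge2m$, there are planar point sets $A,B$ with $|A|=n$ and $|B|=m$ for which $\DD$ has at least $m^{c\log m/\log\log m}$ regions.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:system} with $s=\lfloor c'\log m\rfloor$, and then Lemmas~\ref{lem:grid} and~\ref{lem:realize}. If the constant $c'>0$ is small enough, this gives sets with $|B|=m_0\le m$, $|A|\le2m_0$, and $2^{\Omega(\log^2m/\log\log m)}$ regions. Add the same $m-m_0$ new points to both sets. Now $|A|\le2m$, and we add further points to $A$ until $|A|=n$. Place the new points very far from the old ones and from each other. Near the translations $\lambda t$, $t\in T$, an optimal matching then sends each new point of $B$ to its copy and matches the old points as before.
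\end{proof}

\noindent\emph{Remark.} The coordinates in this construction have very different magnitudes, and some feature of this kind is necessary. Different regions have different values of $\sum_{a\in S}a$, so for $A\subseteq\{0,1,\dots,\Delta\}^2$ there are at most $(m\Delta+1)^2$ regions.

\section{Finding a global minimum}

Ben-Avraham et al.~\cite{BA} show, in their subsection on finding a global minimum, that $\DD$ can be constructed, together with an optimal matching for each region, in $O(nm^4)$ times its complexity. Time is measured in arithmetic operations and comparisons. With Theorem~\ref{thm:upper} their procedure becomes quasi-polynomial.

\begin{theorem}\label{thm:alg}
Given planar point sets $A,B$ with $n=|A|\ge|B|=m\ge2$, the subdivision $\DD$ and a global minimum of the partial-matching RMS distance under translation can be computed in $n^3m^{O(\log^2m)}$ time.
\end{theorem}

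\begin{proof}
Construct $\DD$ as above. For the matching $\pi$ of each region, the function $f(\pi,\cdot)$ attains its minimum over the whole plane at $t=\frac1m\sum_{b\in B}(\pi(b)-b)$. Since $F$ is the lower envelope of these functions, the smallest of their minima is the global minimum of $F$.
\end{proof}

\noindent\emph{Remark.} By Theorem~\ref{thm:lower}, no algorithm that lists all regions of $\DD$ runs in polynomial time. Whether a global minimum can be found in polynomial time by other means remains open.

\end{document}
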